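# Convergence, sharp thresholds and the logarithmic law of virtual blocking in a two-patch reaction–diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the large-time behaviour of all solutions with compactly supported data in the two-patch model of Hamel, Lutscher and Zhang. Every solution converges locally to a single steady state, with no nondegeneracy assumption. In the KPP–bistable case, blocking and invasion are the only possibilities. In the bistable–bistable case, the threshold between extinction and spreading is sharp, which answers a question of those authors. The threshold solution may be a pulse that escapes to infinity. We also give a necessary and sufficient condition for invasion with zero speed ("virtual blocking") and, outside a degenerate borderline case, locate the front up to $o(1)$. It moves like a multiple of $\log t$.

## 1. Introduction

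### 1.1 The model

Let $I_1=(-\infty,0)$, $I_2=(0,\infty)$ and $\sigma>0$. We study
$$u_t=u_{xx}+f_i(u)\ \text{ in } I_i,\qquad u(t,0^-)=u(t,0^+),\qquad u_x(t,0^-)=\sigma u_x(t,0^+).\tag{1}$$
The model of [HLZ] has diffusivities $d_i$. Dividing $x$ by $\sqrt{d_i}$ in patch $i$ reduces it to (1), with $\sigma$ replaced by $\sigma\sqrt{d_1/d_2}$. The reflection $x\mapsto -x$ exchanges the patches and replaces $\sigma$ by $1/\sigma$, so every statement about patch 2 has a mirror image.

As in [HLZ], we assume $f_i\in C^1(\mathbb R)$, $f_i(0)=f_i(K_i)=0$, $f_i'(K_i)<0$ and $f_i<0$ on $(K_i,\infty)$. Each patch is of one of two types.

- **KPP:** $0<f_i(s)\le f_i'(0)s$ on $(0,K_i)$.
- **Bistable:** $f_i<0$ on $(0,\theta_i)$, $f_i>0$ on $(\theta_i,K_i)$, and $f_i'(0)<0<f_i'(\theta_i)$.

Put $F_i(s)=\int_0^sf_i$. A bistable patch is *favourable*, *balanced* or *unfavourable* according as $F_i(K_i)$ is positive, zero or negative. A favourable patch has a *ground state* $G_i$, the even positive solution of $G''+f_i(G)=0$ on $\mathbb R$ that vanishes at infinity. Its maximum is the zero $\theta_i^*\in(\theta_i,K_i)$ of $F_i$.

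Throughout, a *solution* has a continuous, compactly supported initial datum $u_0\ge0$, $u_0\not\equiv0$. It is *blocked* in patch $i$ if $u(t,x)\to0$ as $|x|\to\infty$ in $I_i$, uniformly in $t\ge0$.

### 1.2 Previous results

Hamel, Lutscher and Zhang [HLZ] settled the KPP–KPP case. When patch 1 is KPP and patch 2 is bistable, they proved the following.

- Blocking occurs if patch 2 is unfavourable, if it is balanced and $K_1<K_2$, or for certain small data.
- Large data propagate in a favourable patch.
- All solutions propagate if no steady state connects $K_1$ to $0$. In a balanced patch the front is then at distance $o(t)$, which they call *virtual blocking*.

They proved analogous results for two bistable patches, as well as extinction when both are unfavourable. Their conditions leave intermediate data undecided, and they do not show that blocked solutions converge in general. They explicitly leave open whether the threshold between extinction and propagation is sharp.

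Later papers treat KPP transition fronts [HZ], periodic KPP–bistable habitats [GHZZ], and a smooth, spatially monotone KPP–bistable medium with advection and $K_1=K_2$ [LZZ]. In [LZZ], blocked solutions converge to a steady state that is unique in that setting, and the estimate for virtual blocking is again $o(t)$.

For the homogeneous equation, sharp thresholds and convergence are due to Zlatoš [Z] and Du and Matano [DM]; see also [P]. For a bistable equation with a bounded KPP zone, [DPS] obtains a trichotomy that allows an interval of transition parameters. On a half-line with a Dirichlet or Robin condition, threshold solutions can drift to infinity [FF, CLZG]. The exponentially slow motion of balanced fronts on bounded intervals goes back to [CP, FH].

### 1.3 New results

**Theorem 1 (classification).** *Every solution converges locally uniformly, as $t\to\infty$, to a steady state $U$ of (1). Exactly one of the following holds.*

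**(A)** *$U>0$, and in each patch $i$ the limit of $U$ at infinity is $K_i$ or $0$. In the first case we say that $u$ **invades** patch $i$. In the second case $u$ is blocked in patch $i$, and $u(t,\cdot)\to U$ uniformly on $I_i$.*

**(B)** *Extinction: $\|u(t,\cdot)\|_\infty\to0$.*

**(C)** *Escaping pulse: there are a favourable patch $i$ and a smooth function $X(t)\in I_i$ such that $|X(t)|\to\infty$, $X'(t)\to0$ and $\|u(t,\cdot)-G_i(\cdot-X(t))\|_\infty\to0$.*

A KPP patch is always invaded. So in the KPP–bistable case, **every solution either is blocked in patch 2 or invades it**. By comparison, along any increasing family of data a single parameter value separates the two behaviours.

Now let both patches be bistable. We say that $u$ *spreads* if it invades a favourable patch; it then advances there with positive speed. A *pinned pulse* is a positive steady state that equals $G_i(\cdot-x_0)$ on some favourable patch $I_i$, with $x_0\in\overline{I_i}$.

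**Theorem 2 (sharp threshold).** *Let both patches be bistable. Let $(u_0^\lambda)_{\lambda>0}$ be initial data, continuous in $\lambda$ for the sup norm, with $u_0^\lambda\le u_0^{\lambda'}$ and $u_0^\lambda\not\equiv u_0^{\lambda'}$ for $\lambda<\lambda'$. There is $\lambda^*\in[0,\infty]$ such that:*

- *$u^\lambda$ goes extinct for $\lambda<\lambda^*$;*
- *$u^\lambda$ spreads for $\lambda>\lambda^*$;*
- *if $0<\lambda^*<\infty$, then $u^{\lambda^*}$ does not spread, and it either converges to a pinned pulse or is an escaping pulse.*

*If neither patch is favourable, every solution goes extinct. Escaping pulses do occur, for instance when $\sigma=1$ and $f_i(s)=s(1-s)(s-\theta_i)$ with $\theta_2<\frac12<\theta_1$.*

Finally, let patch 2 be balanced. Write $K=K_2$, $\theta=\theta_2$, and
$$\beta=\sqrt{-f_2'(K)},\qquad g=\sqrt{-2F_2},\qquad m=\int_0^Kg,\qquad H(s)=\frac1{\sigma^2}\int_s^{K_1}f_1+F_2(s).$$
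Let $\phi$ be the standing front, defined by $\phi'=-g(\phi)$ and $\phi(0)=\theta$.

**Theorem 3 (virtual blocking).** *Let patch 2 be balanced, and let patch 1 be KPP or favourable.*

**(a)** *Some solution invades both patches if and only if*
$$K_1\ge K\quad\text{and}\quad H>0\text{ on }(K-r,K)\text{ for some }r>0.\tag{2}$$

**(b)** *Let $u$ invade patch 2, and suppose that one of the following holds.*

- *Case I: $U(0)>K$. This is automatic if $K_1>K$ and patch 1 is invaded. Put $p=1$.*
- *Case II: $U\equiv K=K_1$, and $H(K-y)\sim H_0y^p$ as $y\downarrow0$, with $H_0>0$ and $p\ge2$.*

*Let $\varepsilon(t)=m/(p\beta t)$. Let $\xi_*(t)=U(0)$ in Case I and $\xi_*(t)=K-(\varepsilon(t)/H_0)^{1/p}$ in Case II. Then*
$$\sup_{x\ge0}\big|u(t,x)-(U(x)-K)-\phi(x-X(t))\big|\to0,\qquad X(t):=\int_\theta^{\xi_*(t)}\frac{ds}{\sqrt{g(s)^2+2\varepsilon(t)}}\sim\frac{\log t}{p\beta}.$$

**(c)** *Suppose in addition that $f_2'$ is Hölder continuous near $K$. Define $b>0$ by $K-\phi(z)\sim be^{\beta z}$ as $z\to-\infty$. In Case I, define $A>0$ by $U(x)-K\sim Ae^{-\beta x}$ as $x\to\infty$. Put $\beta_1=\sqrt{-f_1'(K_1)}$. Then*
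$$X(t)=\frac1{p\beta}\log\frac{Dt}{m}+o(1),\qquad D=\begin{cases}2\beta^3Ab,&p=1,\\[1mm] 4\beta^3b^2\,\dfrac{\beta_1-\sigma\beta}{\beta_1+\sigma\beta},&p=2,\\[2mm] p\beta H_0b^p,&p>2.\end{cases}$$

Condition (2) always holds if $K_1>K$. If $K_1=K$, it holds when $\beta_1>\sigma\beta$, and then $p=2$; it fails when $\beta_1<\sigma\beta$. Every real $p\ge2$ occurs: take $f_1(s)=\sigma^2\big(f_2(s)+p(K-s)^{p-1}\big)$ just below $K$. We claim no rate when $U(0)=K$ outside Case II, and no rate for escaping pulses.

**Methods.** The homogeneous theory uses translation invariance and reflections, and the interface destroys both. Three arguments replace them:

- a family of steady states that controls the tails of $u$ (Lemma 7);
- a winding argument that rules out oscillation along a continuum of steady states (Section 4);
- barriers defined by quadrature (Section 6).

We also use the Fife–McLeod barriers [FM], comparison with steady states by zero counting as in [DM], and the instability of pulses as in [P, CLZG].

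## 2. Tools

Let $M=\max(K_1,K_2,\|u_0\|_\infty)$, and let $\Lambda>\max_i\sup_{[-1,M+1]}|f_i'|$. We write $f$ for the function equal to $f_i$ in patch $i$. We use the following results of [HLZ], numbered as in the arXiv version.

**(F1)** (Propositions 2.3, 2.4.) The solution is global, and $0<u\le M$ for $t>0$. It depends monotonically on $u_0$, and continuously in the sup norm on bounded time intervals. For $t\ge1$, the functions $u,u_x,u_{xx},u_t$ are bounded and uniformly Hölder continuous on each closed patch (away from $x=0$, by interior estimates).

Hence the set $\omega(u)$ of locally uniform limit points of $u(t,\cdot)$ is nonempty, compact and connected.

**(F2)** (Lemma A.1.) If $\operatorname{supp}u_0\subset[-L,L]$, then $u(t,x)\le Me^{\Lambda t}e^{-(|x|-L)^2/(4t)}$ for $|x|\ge L$.

**(F3)** (Theorems 2.11(i), 2.16.) An unfavourable patch blocks every solution.

**(F4)** (Theorems 2.6, 2.7, 2.12, 2.17(i), and comparison.) If patch $i$ is KPP, there is $a>0$ such that
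$$\lim_{R\to\infty}\ \liminf_{t\to\infty}\ \inf\{u(t,x):x\in I_i,\ R\le|x|\le at\}\ge K_i.$$
If patch $i$ is favourable, then for each $\eta>0$ there is $\ell(\eta)$ such that the same holds whenever, at some time, $u\ge\theta_i+\eta$ on an interval of length $\ell(\eta)$ in $I_i$.

Bounded solutions of $v_t=v_{xx}+f_i(v)$ on $\mathbb R^2$ are at most $K_i$, by comparison with the ODE. Compactness therefore gives
$$\limsup_{t\to\infty,\ |x|\to\infty,\ x\in I_i}u(t,x)\le K_i.\tag{3}$$

A supersolution must satisfy $\bar u_x(t,0^-)\ge\sigma\bar u_x(t,0^+)$, and a subsolution the reverse inequality. The maximum principle then holds on subdomains that contain the interface. Indeed, at a positive maximum of $e^{-\Lambda t}(\underline u-\bar u)$ on $x=0$, the interface inequality forces both one-sided derivatives to vanish, and the usual interior argument applies.

We also use two theorems on $w_t=w_{xx}+\mu(t,x)w$ with $\mu$ bounded.

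**(Z)** [A, Theorem D] Let $w$ be a solution on $[t_1,t_2]\times[a,b]$ that never vanishes on $x=a$ or $x=b$. For $t>t_1$, the number of zeros of $w(t,\cdot)$ is finite and nonincreasing. It drops strictly across each time at which there is a multiple zero. By odd reflection, finiteness also holds if $w\equiv0$ on one of the two sides.

**(UC)** [F, AV] If $w$ is a solution in an open rectangle and $w(t_0,\cdot)$ vanishes on an interval, then it vanishes on the whole slice $t=t_0$.

The next lemma is a form of the Fife–McLeod construction.

**Lemma 4.** *Let $I$ be $\mathbb R$ or a closed half-line. Let $\psi\ge1$ be smooth on $I$ and equal to $1$ outside a compact set. Let $\Phi_\tau$ be a uniformly bounded family of functions on $I$, of class $C^1$ in $\tau$, with*
$$\partial_\tau\Phi\ge0,\qquad \Phi''+f(\Phi)\le k(\tau)\,\partial_\tau\Phi\quad(x\ne0).$$
*Suppose there are $\kappa,\gamma,\delta>0$ such that, at each $(\tau,x)$, either $\partial_\tau\Phi\ge\kappa$, or else $\psi=1$ near $x$ and $f'\le-\gamma$ on $[\Phi-\delta,\Phi+\delta]$. Then there is $C>0$, depending only on $\kappa,\gamma,\delta,\psi,f$ and the bound on $\Phi$, such that for $0<\eta\le\delta$ the function*
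$$v=\Phi_{\tau(t)}+\eta e^{-\gamma t}\psi,\qquad \dot\tau=k(\tau)+C\eta e^{-\gamma t},$$
*satisfies $v_t\ge v_{xx}+f(v)$ for $x\neq0$, as long as $\tau(t)$ stays in the parameter range. If $\Phi''+f(\Phi)=0$ and $k=0$, then $-\delta\le\eta<0$ gives the reverse inequality.*

*Proof.* For some $\zeta$ between $\Phi$ and $v$,
$$v_t-v_{xx}-f(v)=\big[k\,\partial_\tau\Phi-\Phi''-f(\Phi)\big]+\eta e^{-\gamma t}\big[C\partial_\tau\Phi-\gamma\psi-\psi''-f'(\zeta)\psi\big].$$
For large $C$, the last bracket is nonnegative under either alternative. ∎

We take $\psi\equiv1$ unless stated otherwise. Then $v$ inherits the interface inequality from $\Phi$.

## 3. Intersection numbers

A *test profile* is a steady state $W$ of (1) on an open interval $J$, with $0<W<M+1$, where $J$ is maximal with this property. It is determined by its Cauchy data at one point.

At a finite end of $J$, the profile tends to $0$ or to $M+1$. At an infinite end, $W\ge ce^{-C|x|}$ by Harnack's inequality. So, by (F1) and (F2), **$w=u-W$ has a fixed strict sign near each end of $J$, locally uniformly in $t>0$.**

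Let $Z(t)$ be the number of sign changes of $w(t,\cdot)$ in $J$. A *tangency* is a point $(t,x)$ with $t>0$ and $x\ne0$ at which $w=w_x=0$.

**Lemma 5.**

(a) *If $w(t_2,\cdot)$ takes an alternating sequence of strict signs and $0<t_1<t_2$, then $w(t_1,\cdot)$ takes the same signs in the same order. The function $Z$ is finite and nonincreasing on $(0,\infty)$.*

(b) *$Z$ drops strictly across every tangency. In particular, there are no tangencies for large $t$.*

(c) *If $W$ has a tangency at $(t_0,x_0)$, then every test profile with sufficiently close Cauchy data has a tangency near $(t_0,x_0)$.*

*Proof.* (a) We use the path argument of [M]. Every component of $\{w\ne0\}$ in $[t_1,t_2]\times J$ meets $t=t_1$. Otherwise it would stay away from the ends of $J$, and $e^{-\Lambda t}|w|$ would attain a positive maximum in it, contrary to the maximum principle. Join the given points to the line $t=t_1$ by paths inside their components. Paths of opposite signs are disjoint, so their endpoints keep their order.

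If $0\notin J$, finiteness follows from (Z). If $0\in J$, every time interval contains a subinterval on which $w(\cdot,0)$ vanishes nowhere or identically. There (Z) applies on each side of $0$. So $Z$ is finite at a dense set of times, and hence at all positive times.

(b) Say $x_0>0$. By (UC), $w(t_0,\cdot)$ vanishes on no subinterval of $J\cap I_2$. Choose $0<a<x_0<b$, close to $x_0$, with $w(t_0,a)w(t_0,b)\ne0$. By (Z), for $t_1<t_0<t_2$ close to $t_0$, the zeros in $[a,b]$ at times $t_1$ and $t_2$ are simple, and there are fewer at $t_2$. On the two remaining parts of $J$, the number of sign changes does not increase, by the argument in (a).

(c) For a nearby profile, the two zero counts on $[a,b]$ are unchanged and there are no zeros on the sides. By the implicit function theorem, there must be a multiple zero in $(t_1,t_2)\times(a,b)$. ∎

**Lemma 6.** *Every $U\in\omega(u)$ is a steady state, and its limit at infinity in patch $i$ is $0$ or $K_i$. Either $U\equiv0$ or $U>0$.*

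*Proof.* Let $u(t_n+\cdot,\cdot)\to v$ with $v(0,\cdot)=U$. Suppose $v_t(0,x_0)\ne0$ for some $x_0\ne0$. We treat $v_t(0,x_0)>0$; the other sign is symmetric.

Since $v\ge0$ on $\mathbb R^2$, we have $U(x_0)>0$. Let $W$ have the same Cauchy data as $U$ at $x_0$. Then $(U-W)''(x_0)=v_t(0,x_0)>0$. So on a suitable small rectangle $[-s,s]\times[x_0-r,x_0+r]$, the function $v-W$ is positive on the sides and at $t=s$, and negative at $(-s,x_0)$. The same holds for $u(t_n+\cdot,\cdot)-W$ when $n$ is large. At the last time at which this function vanishes in the rectangle, there is a tangency. This contradicts Lemma 5(b).

Thus $U$ is a bounded nonnegative steady state. By ODE uniqueness, it is positive or identically zero.

Suppose it has no limit in $\{0,K_i\}$ in patch $i$. The phase portrait then shows that the patch is bistable, and that on $I_i$ either $U\equiv\theta_i$ or $U$ oscillates periodically around $\theta_i$. In the first case, take a test profile that oscillates periodically around $\theta_i$ on $I_i$. In the second, take $W\equiv\theta_i$ on $I_i$. Either way $Z(t_n)\to\infty$, which contradicts Lemma 5(a). ∎

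Let $W_\varepsilon$ be the test profile with $W_\varepsilon(0)=\varepsilon$ and $W_\varepsilon'(0^\pm)=0$. Suppose patch $i$ is favourable or balanced and $\varepsilon$ is small. Then $W_\varepsilon$ is periodic on $I_i$, with minimum $\varepsilon$. Its maximum exceeds $\theta_i$ and increases as $\varepsilon$ decreases. In the favourable case this maximum is less than $\theta_i^*$. The period $\Pi_i(\varepsilon)$ is continuous and tends to $\infty$ as $\varepsilon\to0$.

**Lemma 7.** *There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $t\ge1$, the function $u(t,\cdot)-W_\varepsilon$ does not take the signs $+,-,+$ in this order.*

*Proof.* By Lemma 5(a), it suffices to treat $t=1$.

We first show that $u(1,\cdot)$ is monotone for large $|x|$. On $x\ge0$, the function $z(t,x)=u(t,-x)+\sigma u(t,x)$ satisfies $z_t\ge z_{xx}-\Lambda z$ and $z_x(t,0)=0$. The Neumann heat kernel gives $u(t,0)\ge ce^{-L^2/(4t)}$ for $0<t\le1$. By (F2), there is $R_0\ge L$ such that $u(t,2y)\le u(t,0)$ for $y\ge R_0$ and $t\le1$. The maximum principle on $[0,1]\times[y,2y]$ now gives $u(t,x)\le u(t,2y-x)$ there. Hence $u_x(1,y)\le0$ for $y\ge R_0$. Similarly, after increasing $R_0$, we have $u_x(1,y)\ge0$ for $y\le-R_0$.

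In a KPP patch, $W_\varepsilon$ decreases from $\varepsilon$ to $0$ within a distance that stays bounded as $\varepsilon\to0$. So $u(1,\cdot)>W_\varepsilon$ there for small $\varepsilon$.

In a bistable patch, $W_\varepsilon\ge\varepsilon$. Until it reaches $\theta_i$, it increases with $|x|$ and is at most $\varepsilon e^{\sqrt\Lambda|x|}$. So it increases for $|x|\le r_\varepsilon:=\Lambda^{-1/2}\log(\theta_i/\varepsilon)$. For small $\varepsilon$, the difference $u(1,\cdot)-W_\varepsilon$ is therefore positive for $|x|\le R_0$ and nonincreasing in $|x|$ for $R_0\le|x|\le r_\varepsilon$. By (F2), it is negative for $|x|\ge r_\varepsilon$. This excludes the pattern $+,-,+$. ∎

**Lemma 8 (tightness).** *Let $t_n\to\infty$ and $u(t_n,\cdot)\to U$ locally uniformly, with $U>0$ and $U(+\infty)=0$. Then the convergence is uniform on $[0,\infty)$.*

*Proof.* Patch 2 is bistable by (F4). If it is unfavourable, use (F3).

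Otherwise, take any $0<\varepsilon_2<\min(\varepsilon_0,U(0))$. Choose $\varepsilon_1<\varepsilon_2$ with $\Pi_2(\varepsilon_1)\ge2\Pi_2(\varepsilon_2)$, and then $R\ge\Pi_2(\varepsilon_2)$ with $U(R)<\varepsilon_1$. For large $n$ and all $\varepsilon\in[\varepsilon_1,\varepsilon_2]$, the function $u(t_n,\cdot)-W_\varepsilon$ is positive at $0$ and negative at $R$. By Lemma 7, $u(t_n,\cdot)\le W_\varepsilon$ on $[R,\infty)$.

Every $x\ge R$ is an integer multiple of a number in $[\Pi_2(\varepsilon_2),2\Pi_2(\varepsilon_2)]$, and hence of $\Pi_2(\varepsilon)$ for some $\varepsilon\in[\varepsilon_1,\varepsilon_2]$. So $u(t_n,x)\le W_\varepsilon(x)=\varepsilon\le\varepsilon_2$. Since $\varepsilon_2$ is arbitrarily small, the lemma follows. ∎

## 4. Convergence to a single steady state

We first describe the positive steady states $U\in\omega(u)$ that connect $K_1$ to $K_2$. If one exists, neither patch is unfavourable, by (F3). Hence $F_i(s)<F_i(K_i)$ for $0<s\ne K_i$. On $I_i$ we have $\frac12U'^2=F_i(K_i)-F_i(U)$. So $U'$ has the sign of $U(0)-K_1$ on $I_1$, and the sign of $K_2-U(0)$ on $I_2$. The interface condition makes these signs agree. Therefore
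$$\begin{gathered}U\equiv K_1\ \text{ if }K_1=K_2;\\ U\text{ is strictly monotone and determined by }U(0)\ \text{ if }K_1\ne K_2.\end{gathered}\tag{4}$$

**Proposition 9.** *$\omega(u)$ is a single point.*

*Proof.* Suppose not.

**Case 1: some $U\in\omega(u)$ is positive and tends to $0$ at one end,** say at $+\infty$.

*Step 1: a box in the phase plane.* Put $g=\sqrt{-2F_2}$ on $(0,\theta_2)$. Fix $R>0$ with $U(R)<\theta_2$ and $U'(R)<0$. The curve
$$\mathbf z(t)=(u(t,R),u_x(t,R))$$
has the limit set $\Gamma=\{(V(R),V'(R)):V\in\omega(u)\}$, which contains more than one point. By Lemma 6, $\frac12q^2+F_2(s)\in\{0,F_2(K_2)\}$ for $(s,q)\in\Gamma$. So for small $r>0$, the box
$$B=\{(s,q):|s-U(R)|\le r,\ |q+g(s)|\le r\}$$
does not contain $\Gamma$, and meets $\Gamma$ only on the middle arc $q=-g(s)$.

For large $t$, the curve avoids the top and bottom of $B$. At arbitrarily late times it comes arbitrarily close to the centre of $B$ and then leaves $B$. Hence there is a nondegenerate closed interval $\Sigma$ such that $\mathbf z$ *traverses* $B\cap\{s\in\Sigma\}$, from one vertical side to the other, at arbitrarily late times. The same is true for every subinterval of $\Sigma$.

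*Step 2: avoiding the middle arc.* For $s\in\Sigma$, let $W^s$ be the test profile with Cauchy data $(s,-g(s))$ at $R$. Let $E_N$ be the set of $s$ for which $u-W^s$ has no tangency with $t>N$. By Lemma 5, the sets $E_N$ are closed and cover $\Sigma$. By Baire's theorem, one of them contains an interval $[s_-,s_+]$ with $s_-<s_+$.

So for large $t$, the curve also avoids the middle arc over $[s_-,s_+]$. Each late traversal therefore stays in one of the two half-boxes
$$B_\pm=\{s_-\le s\le s_+,\ \ 0<\pm(q+g(s))<r\}.$$

*Step 3: each half-box is eventually traversed in one direction only.* Suppose $B_+$ is traversed from $s_-$ to $s_+$ during time intervals $[t_n,t_n']$ with $t_n\to\infty$. Every limit point of $u(t_n,\cdot)$ equals $W^{s_-}$ on $[R,\infty)$. By Lemma 8, there are positive $\eta_n\to0$ with $|u(t_n,\cdot)-W^{s_-}|\le\eta_n$ on $[R,\infty)$.

On $[R,\infty)$ we have $\partial_sW^s=g(W^s)/g(s)>0$. Apply Lemma 4 to this family, choosing $\psi$ with $\psi'(R)+L_g\psi(R)\le0$, where $L_g$ is a Lipschitz constant of $g$ near $[s_-,s_+]$. We obtain a supersolution
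$$v=W^{s(t)}+\eta_ne^{-\gamma(t-t_n)}\psi,\qquad s(t_n)=s_-,\qquad s_-\le s(t)\le s_-+C\eta_n/\gamma.$$
At $x=R$ it satisfies $v_x+g(v)\le0$, whereas $u_x+g(u)>0$ there during the traversal. The maximum principle with a Robin boundary condition, valid for any bounded Robin coefficient, gives $u\le v$ on $[t_n,t_n']\times[R,\infty)$. Thus $s_+\le s_-+O(\eta_n)$, a contradiction.

In the same way, the subsolutions of Lemma 4 exclude late traversals of $B_-$ from $s_+$ to $s_-$.

*Step 4: the winding is bounded.* Let $\mathbf q$ be any point of $B$, and let $W$ be the test profile with Cauchy data $\mathbf q$ at $R$. For large $t$ and $x\in J$ with $x\ge R$, the vector $(w,w_x)$ does not vanish, so it has a continuous argument $\vartheta(t,x)$. Near the right end of $J$ the sign of $w$ is fixed, so there $\vartheta$ stays in a fixed interval of length $\pi$. Also, $w(t,\cdot)$ has at most $Z(1)$ zeros in $x\ge R$. Hence $\vartheta(t,R)=\arg(\mathbf z(t)-\mathbf q)$ is bounded as $t\to\infty$.

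Apply this to the endpoints $\mathbf q,\mathbf q'$ of the vertical segment that bisects $B_+$. The function $\arg(\cdot-\mathbf q)-\arg(\cdot-\mathbf q')$ has a bounded single-valued branch off the segment, and this branch jumps by $2\pi$ across it. So the number of rightward traversals of $B_+$ minus the number of leftward ones stays bounded. By Step 3, $B_+$ is traversed only finitely often. The same holds for $B_-$. This contradicts Steps 1 and 2.

**Case 2: every element of $\omega(u)$ is $0$ or connects $K_1$ to $K_2$.** By (4), the connecting states are at least $\min(K_1,K_2)$. Since $\omega(u)$ is connected and is not a point, $0\notin\omega(u)$ and $K_1\ne K_2$. Moreover $\omega(u)=\{U_s:s_1\le s\le s_2\}$, where $U_s(0)=s$ and $s_1<s_2$.

On each patch the $U_s$ are translates of one strictly monotone function, so $\partial_sU_s(x)=U_s'(x)/U_s'(0^\pm)>0$. By (3), for every $\eta>0$ there is a time at which $u\le U_{s_1}+\eta$ on $\mathbb R$. For small $\eta$, Lemma 4 gives $s_2=\limsup_{t\to\infty}u(t,0)\le s_1+C\eta/\gamma$. This is a contradiction. ∎

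From now on, $U$ denotes the limit of $u$. If $U>0$, then Lemmas 6 and 8, together with (F2) on bounded time intervals, give alternative (A) of Theorem 1.

## 5. End of the proof of Theorem 1

The following lemma adapts the argument of [HLZ, Theorem 2.11(ii)].

**Lemma 10.** *If patch 2 is balanced and $U(0)<K_2$, then $u$ is blocked in patch 2.*

*Proof.* Lemma 4 applies to $\Phi_\tau=\phi(\cdot-\tau)$, $\tau\in\mathbb R$, with $k=0$ and some $\gamma,\delta>0$. Since $f_2<0$ above $K_2$, we have $U\le K_2$ on $[0,\infty)$. By (3), there is $T$ with $u(T,\cdot)\le K_2+\delta/2$ on $[0,\infty)$ and $\sup_{t\ge T}u(t,0)<K_2$.

For large $\tau_0$ we then have $u(T,\cdot)\le\Phi_{\tau_0}+\delta$ on $[0,\infty)$, and $u(t,0)\le\Phi_{\tau_0}(0)$ for $t\ge T$. Hence
$$u(T+t,x)\le\phi(x-\tau_0-C\delta/\gamma)+\delta e^{-\gamma t}\qquad(t,x\ge0).$$
Together with (F2), this proves blocking. ∎

Now let $U\equiv0$. Both patches are bistable, by (F4). By (F3) and Lemma 10, $u\to0$ uniformly in any patch that is not favourable.

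*The energy is bounded below.* Let $\rho=1$ on $I_1$ and $\rho=\sigma$ on $I_2$, and put
$$E(t)=\sum_i\int_{I_i}\rho\,\big(\tfrac12u_x^2-F_i(u)\big)\,dx.$$
It is finite by (F2) and parabolic estimates. The interface condition gives $E'=-\int\rho u_t^2$.

We have $F_i(u)>0$ only where patch $i$ is favourable and $u>\theta_i^*$. Suppose $u(t,\cdot)>\theta_2^*$ at two points $x_2>x_1\ge\Pi_2(\varepsilon_0)/2$, with $t\ge1$. By Lemma 7, $u(t,\cdot)\ge W_\varepsilon$ on $[x_1,x_2]$ for every $\varepsilon\le\varepsilon_0$. Each $y\in[x_1,x_2]$ equals $\Pi_2(\varepsilon)/2$ for some such $\varepsilon$. Therefore
$$u(t,y)\ge\max_{I_2}W_\varepsilon\ge\max_{I_2}W_{\varepsilon_0}>\theta_2.$$
Since $U\equiv0$, (F4) bounds $x_2-x_1$ independently of $t$. The same argument applies in patch 1.

So the set where $F_i(u)>0$ has bounded measure, and $E$ is bounded below. It follows that
$$\int_1^\infty\!\!\int_{\mathbb R} u_t^2<\infty,\qquad \sup_{t\ge1}\sum_i\int_{I_i}\big(u_x^2+|F_i(u)|\big)<\infty.$$
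By (F1), $u_t\to0$ uniformly. Let $t_n\to\infty$ and $|x_n|\to\infty$ in a favourable patch $i$. Every limit of $u(t_n,x_n+\cdot)$ is a bounded nonnegative solution of $v''+f_i(v)=0$ on $\mathbb R$ with $\int(v'^2+|F_i(v)|)<\infty$. It is therefore $0$ or a translate of $G_i$.

*There is at most one pulse.* If $\|u(t,\cdot)\|_\infty<\min(\theta_1,\theta_2)$ at some time, comparison with $\dot\zeta=\max(f_1,f_2)(\zeta)$ gives extinction. Suppose this never happens, and let $X(t)$ be a maximum point of $u(t,\cdot)$. Then $|X(t)|\to\infty$. Every sequence of times tending to infinity has a subsequence along which $u(t_n,X(t_n)+\cdot)$ converges locally to some $G_i$.

Suppose also that $u(t_n,y_n)\ge\eta>0$ with $|y_n-X(t_n)|\to\infty$. Then $|y_n|\to\infty$, and along a subsequence a second ground state appears near $y_n$. At both peaks $u>W_{\varepsilon_0}$, while somewhere between them $u<\varepsilon_0\le W_{\varepsilon_0}$. This contradicts Lemma 7.

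Hence $\|u(t,\cdot)-G_{i(t)}(\cdot-X(t))\|_\infty\to0$, where $X(t)\in I_{i(t)}$. Since $u_t\to0$ uniformly, $\sup_{0\le s\le1}|X(t+s)-X(t)|\to0$. So $i(t)$ is eventually constant, and mollifying $X$ gives alternative (C). Theorem 1 is proved. ∎

## 6. Virtual blocking

In this section patch 2 is balanced. Then $g$ vanishes on $[0,\infty)$ only at $0$ and $K$, with $g(s)\asymp s$ near $0$ and $g(s)\sim\beta|s-K|$ near $K$.

Fix small $\gamma,\delta\in(0,1)$ such that $f_2'\le-\gamma$ within distance $3\delta$ of $0$ and of $K$. If $K_1=K$, we also require $f_1'\le-\gamma$ within distance $3\delta$ of $K$.

### 6.1 Profiles defined by quadrature

For small $\eta>0$, let $h$ be one of the functions
$$h^+(s)=\int_0^s\chi g,\qquad h^-(s)=\eta+\int_0^s(g+\eta).$$
Here $\chi$ is continuous and compactly supported in $(0,K)$, with $0\le\chi\le1$, and is chosen so that $h^+(K)\ge m-\eta$. Thus $h^\pm(K)=m+O(\eta)$.

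Given functions $c(\tau)>0$ and $\xi(\tau)>0$, put
$$P(s)=\sqrt{g(s)^2+2c\,h(s)},\qquad x(\tau,s)=\int_s^{\xi}\frac{dv}{P(v)}.$$
Let $\Phi_\tau$ be the inverse of $s\mapsto x(\tau,s)$. It decreases from $\Phi_\tau(0)=\xi$. For $h^+$ it tends to $0$ at infinity, and for $h^-$ it reaches $0$ at a finite point. Differentiation gives
$$\Phi''+f_2(\Phi)=c\,h'(\Phi),\qquad \partial_\tau\Phi=P(\Phi)\,S(\tau,\Phi),\qquad S:=\partial_\tau x=\frac{\xi'}{P(\xi)}-c'\int_s^\xi\frac h{P^3}.\tag{5}$$

When $K_1=K$ and $\xi=K-e^{-\tau}$ with $\tau$ large, we extend $\Phi_\tau$ to $x<0$ as the monotone solution of $\Phi''+f_1(\Phi)=0$ with $\Phi(0)=\xi$ and $\Phi(-\infty)=K$. For $x<0$ we then have
$$0\le\partial_\tau\Phi=e^{-\tau}\,\Phi'(x)/\Phi'(0^-)\le e^{-\tau}.$$
By the definition of $H$,
$$\Phi'(0^-)-\sigma\Phi'(0^+)=\sigma\Big(\sqrt{g(\xi)^2+2c\,h(\xi)}-\sqrt{g(\xi)^2+2H(\xi)}\Big).\tag{6}$$

### 6.2 Proof of Theorem 3(a)

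**Lemma 11.** *Whatever the type of patch 1, if a solution invades both patches, then (2) holds.*

*Proof.* Lemma 10 gives $U(0)\ge K$, so $K_1\ge K$ by (4). If $K_1>K$, then $H(K)=\sigma^{-2}(F_1(K_1)-F_1(K))>0$, and (2) holds.

Let $K_1=K$, so that $U\equiv K$. Suppose $H(K-e^{-\tau_*})\le0$ for arbitrarily large $\tau_*$. Use $h=h^+$ for a fixed $\eta$, and put
$$\xi=K-e^{-\tau},\qquad c=c_0(e^{-2\tau}-e^{-2\tau_*}),\qquad \tau_0\le\tau<\tau_*.$$
All constants below are independent of $\tau_*$ and of the large number $\tau_0$.

Since $|H'(K-y)|\le Cy$, a sufficiently large $c_0$ gives $H(\xi)\le c\,h(\xi)$. So (6) is nonnegative. Also $P(\xi)\le Ce^{-\tau}$ and $c'<0$, so $S\ge\kappa_0$ for some $\kappa_0>0$. Since $h'\le g\le P$, formula (5) shows that Lemma 4 applies on $\mathbb R$ with
$$k(\tau)=c/\kappa_0\le 2c_0\kappa_0^{-1}e^{-2\tau_0}(\tau_*-\tau).$$

By (3), we can fix $T$ with $u(T,\cdot)\le K+\delta/2$. Since $P(v)\le C(K-v)$ for $v\le\xi$, we have $x(\tau_0,K-\delta/2)\to\infty$ as $\tau_0\to\infty$, uniformly in $\tau_*$. So we can fix $\tau_0$ such that, for every $\tau_*>\tau_0$,
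$$u(T,\cdot)\le\Phi_{\tau_0}+\delta\qquad\text{and}\qquad k\le\tfrac\gamma2(\tau_*-\tau).$$

Let $\dot\tau=k+C\delta e^{-\gamma t}$ with $\tau(0)=\tau_0$. Then
$$\frac d{dt}\Big(e^{\gamma t/2}(\tau_*-\tau)\Big)\ge-C\delta e^{-\gamma t/2}.$$
Choosing $\tau_*>\tau_0+2C\delta/\gamma$ keeps $\tau<\tau_*$ for all time. Comparison now gives $u(T+t,0)\le K-e^{-\tau_*}+\delta e^{-\gamma t}$, which contradicts $U\equiv K$. ∎

Conversely, assume (2), and let patch 1 be KPP or favourable. Fix $\xi\in(0,K)$ with $H>0$ on $[\xi,K)$. For $s_1<K_1$ close to $K_1$, let $W$ be the steady state with
$$W(0)=\xi,\qquad W'(0^-)=-\sqrt{2(F_1(s_1)-F_1(\xi))}.$$
Going left, $W$ rises to $s_1$ and then falls to $0$ at a finite point. On the right, $\frac12W'^2+F_2(W)$ is close to $H(\xi)>0$, so $W$ also falls to $0$ at a finite point.

Take $u_0\ge W$ between these two points. Then $U\ge W$ there. Patch 1 is invaded: this follows from (F4) if it is KPP, and from $s_1>\theta_1^*$ if it is favourable. If $U(+\infty)=0$, then $U(0)<K$, and the first integrals in the two patches give $H(U(0))=0$. This is impossible because $U(0)\ge\xi$. So patch 2 is invaded as well. ∎

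### 6.3 Proof of Theorem 3(b)

In Case I we use only the equation in patch 2, where $U'=-g(U)$ and $U$ decreases to $K$. For $R>0$ we have $\int_{U(R)}^{U(0)}(g^2+2\varepsilon)^{-1/2}\to R$ as $\varepsilon\to0$. So we may move the origin to a large $R$ and assume $K<U(0)<K+\delta/4$. We work on $[0,\infty)$ in Case I and on $\mathbb R$ in Case II.

For $h=h^\pm$, take $c=c_0e^{-p\tau}$, with

- Case I: $c_0=1$ and $\xi=K+(1\pm\eta)(U(0)-K)$;
- Case II: $c_0=(1\pm\eta)H_0/h^\pm(K)$ and $\xi=K-e^{-\tau}$.

**Step 1: the speed of the level sets.** By (5), $S$ is nonnegative and nonincreasing in $s$. We claim that
$$S(\tau,s)\to1/\beta\quad\text{as }\tau\to\infty,\ \text{ locally uniformly in }s\in(0,K).\tag{7}$$
Since $c\to0$, only an arbitrarily small neighbourhood of $K$ contributes to the limit. There we may replace $g(v)$ by $\beta|v-K|$ and $h$ by $h(K)$, with arbitrarily small relative error. With $\omega=2c\,h(K)$,
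$$\int\frac{\omega\,dy}{(\beta^2y^2+\omega)^{3/2}}=\frac y{\sqrt{\beta^2y^2+\omega}}.$$
In Case I, the limit of $S$ is therefore $\frac12\cdot\frac2\beta$. In Case II, we obtain
$$N+\frac p2\Big(\frac1\beta-N\Big),\qquad N=\frac{e^{-\tau}}{\sqrt{\beta^2e^{-2\tau}+\omega}}.$$
This equals $1/\beta$ if $p=2$. If $p>2$, it tends to $1/\beta$ because $N$ does. This proves (7).

For $h^-$, the function $S$ is also bounded on all of $[0,\xi]$, uniformly for large $\tau$. Indeed, since $h^-\ge\eta$,
$$c\int_0^\theta hP^{-3}\le C_\eta\, c\int_0^\infty(v^2+c)^{-3/2}\,dv=C_\eta.$$

**Step 2: the upper barrier.** Take $h=h^+$. By (5) and (7), and since $\chi$ has compact support, Lemma 4 applies for large $\tau$ with $k=(1+\eta)\beta c$. In Case II, (6) is nonnegative for large $\tau$. In Case I, $u(t,0)\le\xi$ for large $t$.

By (3), for a large fixed $T$ we have $u(T,\cdot)\le K+\delta/2$ on the domain. Hence $u(T,\cdot)\le\Phi_{\tau_0}+\delta$ for large $\tau_0$, and
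$$u(T+t,\cdot)\le\Phi_{\tau(t)}+\delta e^{-\gamma t},\qquad \dot\tau=(1+\eta)\beta c+C\delta e^{-\gamma t},\qquad\tau(0)=\tau_0.$$
The function $Y=1/c$ solves the linear equation $\dot Y=(1+\eta)p\beta+pC\delta e^{-\gamma t}Y$. So $c\sim[(1+\eta)p\beta t]^{-1}$.

**Step 3: the lower barrier.** Take $h=h^-$, and define $\tau(t)$ by $c=[(1-\eta)p\beta t]^{-1}$. Then $\dot\tau=(1-\eta)\beta c$. By (5), $\Phi_{\tau(t)}$ is a subsolution on its support in $x>0$ provided that
$$(1-\eta)\beta PS\le g+\eta\quad\text{on }[0,\xi].\tag{8}$$
Now $P\to g$ uniformly and $S$ is bounded. So for some small $s_0>0$, the left side of (8) is at most $\eta$ on $[0,s_0]$ for large $t$. On $[s_0,\xi]$, (7) and the monotonicity of $S$ give $(1-\eta)\beta S\le1$ for large $t$, and also $P\le g+\eta$. Thus (8) holds for all $t\ge t_0$, for some $t_0$.

*Case I.* Since $\xi<U(0)$ and $P\ge g$, we have $\Phi_{\tau(t_0)}<U$ on the compact support of $\Phi_{\tau(t_0)}$. Also $u(t,0)\ge\xi$ for large $t$. So for large $T$, comparison gives $u(T+t,\cdot)\ge\Phi_{\tau(t)}$ for all $t\ge t_0$.

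*Case II.* Here we correct $\Phi$ in patch 1. Let $a$ be as in (F4) for patch 1, and choose $\nu>0$ with $\nu^2+a\nu\le\gamma$. On $-at\le x\le0$, put
$$\underline u=\Phi_{\tau(t)}-z,\qquad z=t^{-1}(1-e^x)+\delta e^{-\nu at}(e^{-\nu x}-1).$$
For $x\ge0$, put $\underline u=\Phi_{\tau(t)}$. We have $z(t,0)=0$ and $0\le z\le\delta+1/t$. For large $t$,
$$z_t-z_{xx}+\gamma z\ge\gamma t^{-1}-t^{-2}-\delta e^{-\nu at}\ge\frac\gamma{2t},\qquad \partial_t\Phi_{\tau(t)}\le e^{-\tau}\dot\tau=o(1/t).$$
Since $f_1'\le-\gamma$ on the relevant range, $\underline u$ is a subsolution in $-at<x<0$.

At the interface, (6) and the choice of $c_0$ give
$$\sigma\Phi'(0^+)-\Phi'(0^-)\ge c_1e^{-(p-1)\tau}\ge c_2e^\tau/t$$
with constants $c_1,c_2>0$. This exceeds $|z_x(t,0)|=O(1/t)$ for large $t$. So the subsolution interface inequality holds.

Finally, $\underline u<K$, and $\underline u(t,-at)\le K-\delta/2$ for large $t$. Increase $t_0$ so that all of this holds for $t\ge t_0$. By (F4) and the local convergence $u\to K$, for large $T$ the function $u(T+t,x)$ lies above $\underline u$ on the parabolic boundary. Hence $u(T+t,x)\ge\Phi_{\tau(t)}(x)$ for $x\ge0$ and $t\ge t_0$.

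**Step 4: the position of the front.** Both barriers satisfy
$$\frac{c\,h(K)}{\varepsilon(t)}=1+O(\eta)+o(1),\qquad\frac{\xi-K}{\xi_*(t)-K}=1+O(\eta)+o(1).$$
Fixed time shifts do not affect these relations.

Let $\mathcal X(\varepsilon,\xi)=\int_\theta^\xi(g^2+2\varepsilon)^{-1/2}$. Since $g(s)\asymp|s-K|$ on $[\theta,K+\delta]$, the quantities $\varepsilon\,\partial_\varepsilon\mathcal X$ and $(\xi-K)\,\partial_\xi\mathcal X$ are bounded. Away from $K$, both $1/P$ and $(g^2+2\varepsilon)^{-1/2}$ tend to $1/g$. In a small neighbourhood of $K$, we have $|h/h(K)-1|\le\eta$. So for both barriers,
$$x(\tau(t),s)=X(t)+\phi^{-1}(s)+O(\eta)+o(1),$$
locally uniformly in $s\in(0,K)$. The constant in $O(\eta)$ does not depend on $\eta$. Letting $\eta\to0$ gives $u(t,X(t)+\cdot)\to\phi$ locally uniformly. By (7), $X(t)\sim\tau(t)/\beta\sim(\log t)/(p\beta)$.

To obtain uniform convergence, take a large $R$. For $x\ge X(t)+R$, the monotone upper barrier gives $u\le\phi(R)+o(1)$. For $R\le x\le X(t)-R$, the monotone lower barrier gives $u\ge\phi(-R)-o(1)$, and (3) gives the matching upper bound. On $[0,R]$ we have $u\to U$. Letting $R\to\infty$ completes the proof. ∎

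### 6.4 Proof of Theorem 3(c)

If $f_2'$ is $\alpha$-Hölder near $K$, then $g(s)=\beta|s-K|\,(1+O(|s-K|^\alpha))$. In particular, $A$ and $b$ exist. Replacing $g$ by $\beta|s-K|$ on $|s-K|\le r$ changes $\mathcal X$ by $O(r^\alpha)$, uniformly in $\varepsilon$. Moreover, as $r\to0$,
$$\int_\theta^{K-r}\frac{ds}g=\frac1\beta\log\frac br+o(1),\qquad\int_{K+r}^{U(0)}\frac{ds}g=\frac1\beta\log\frac Ar+o(1),$$
the second formula being for Case I. Integrating explicitly near $K$, we find, as $\varepsilon\to0$ and $0\le y\to0$,
$$\mathcal X(\varepsilon,K-y)=\frac1\beta\log\frac{2\beta b}{\beta y+\sqrt{\beta^2y^2+2\varepsilon}}+o(1),\qquad \mathcal X(\varepsilon,U(0))=\frac1\beta\log\frac{2\beta^2Ab}\varepsilon+o(1).$$
Substitute $\varepsilon=m/(p\beta t)$ and, in Case II, $y=(\varepsilon/H_0)^{1/p}$. For $p=2$, use also $2H_0=\beta_1^2/\sigma^2-\beta^2$. This gives the three values of $D$. ∎

## 7. Proof of Theorem 2

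Both patches are now bistable. Call a solution *critical* if it neither goes extinct nor spreads.

**Step 1: a critical solution is an escaping pulse or converges to a pinned pulse.** By Theorem 1, we may assume $U>0$. Any invaded patch is balanced.

The solution cannot invade both patches. If it did, Lemma 11 and its mirror image would give $K_1=K_2$. They would also make both $H=F_2-\sigma^{-2}F_1$ and its mirror image $F_1-\sigma^2F_2=-\sigma^2H$ positive just below $K_2$, which is absurd.

If neither patch is invaded, $U$ has a maximum point. If only patch 2 is invaded, then $U(0)\ge K_2$ by Lemma 10, so $U'(0^\pm)\le0$. Since $U(-\infty)=0$, there is then a critical point of $U$ in $(-\infty,0]$. The remaining case is symmetric.

In all cases, $U'(x_0)=0$ at a point of a closed patch $\overline{I_i}$ in which $U$ tends to $0$. There $\frac12U'^2+F_i(U)=0$. A positive solution of this kind has a critical point only if the patch is favourable, and then $U=G_i(\cdot-x_0)$ on $I_i$.

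In particular, if no patch is favourable, there are no critical or spreading solutions, so every solution goes extinct.

**Step 2: two distinct ordered solutions cannot both be critical.** Suppose $u\le\tilde u$ are critical and have different data. Then $w=\tilde u-u>0$ for $t>0$.

Suppose first that $u$ converges to a pinned pulse with peak $x_0\in\overline{I_i}$. Then $\tilde U\ge U>0$. Since $\tilde u$ does not spread, $\tilde U$ tends to $0$ in patch $i$. So $\tilde U\le\theta_i^*=U(x_0)$ on $\overline{I_i}$. The two ordered steady states touch at $x_0$, and therefore coincide. In this case put $X\equiv0$ and $\mu_\infty=f'(U)$.

Suppose next that $u$ is an escaping pulse in patch $i$, with position $X$. Then $\tilde u$ is not blocked in that patch and does not invade it. By Theorem 1, $\tilde u$ is an escaping pulse in the same patch, with position $\tilde X$. Evaluating $u\le\tilde u$ at $X(t)$ gives $\tilde X-X\to0$. In this case put $\mu_\infty=f_i'(G_i)$, and take $\rho\equiv1$ below.

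In both cases $w_t=w_{xx}+\mu w$ for $x\neq0$, and
$$X'\to0,\qquad w(t,X(t)+\cdot)\to0,\qquad \mu(t,X(t)+\cdot)\to\mu_\infty\quad\text{locally uniformly.}\tag{9}$$
Also, $\mu_\infty<0$ outside a compact set.

Consider the quadratic form $Q(\varphi)=\int\rho\,(\mu_\infty\varphi^2-\varphi'^2)$ on $H^1(\mathbb R)$. Let $\varphi_0$ be the derivative of the pulse on the outer half-line beyond its peak, extended by zero. Differentiating the equation for $G_i$ shows that $Q(\varphi_0)=0$. If $Q\le0$ everywhere, then $\varphi_0$ would be a maximizer and would solve $(\rho\varphi')'+\rho\mu_\infty\varphi=0$. This is impossible, because $\varphi_0\not\equiv0$ vanishes on a half-line.

So $Q$ takes positive values. For large $\ell$ there is therefore a positive Dirichlet eigenfunction $\varphi$ on $(-\ell,\ell)$ with
$$\rho^{-1}(\rho\varphi')'+\mu_\infty\varphi=\nu\varphi,\qquad\nu>0.$$
We may assume $\mu_\infty<0$ near $\pm\ell$. Then for small $\eta>0$, the function $\zeta=\varphi-\eta$ satisfies
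$$\zeta''+\mu_\infty\zeta=\nu\varphi-\eta\mu_\infty\ge\nu\eta\quad\text{on }\{\zeta>0\}.$$
In the pinned case it also satisfies the interface condition. In the escaping case, the translated set $\{\zeta(\cdot-X(t))>0\}$ eventually avoids the interface.

By (9), $\zeta(x-X(t))$ is, for large $t$, a subsolution of the equation for $w$ on the set where it is positive. Hence $w\ge c\,\zeta(\cdot-X(t))$ there, for some $c>0$ and all large $t$. This contradicts (9).

**Step 3: the threshold.** Extinction is equivalent to $\|u(T,\cdot)\|_\infty<\min(\theta_1,\theta_2)$ for some $T$. By (F4), spreading is equivalent to $u(T,\cdot)>\theta_i+\eta$ on a closed interval of length $\ell(\eta)$ in a favourable patch, for some $T$ and $\eta$. By (F1), both are open conditions on $\lambda$.

By comparison, the extinction set is an interval $(0,\lambda_*)$ and the spreading set is an interval $(\lambda^*,\infty)$, with $0\le\lambda_*\le\lambda^*\le\infty$. Step 2 gives $\lambda_*=\lambda^*$, and Step 1 describes the threshold solution.

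**Step 4: escaping pulses exist.** Let $\sigma=1$ and $f_i(s)=s(1-s)(s-\theta_i)$ with $\theta_2<\frac12<\theta_1$. Then patch 1 is unfavourable and patch 2 is favourable. For $u_0^\lambda=\min\{1,(\lambda-|x|)_+\}$ we have $0<\lambda^*<\infty$.

Suppose $u^{\lambda^*}$ converged to a pinned pulse $U$. Then $U(\pm\infty)=0$, because patch 1 blocks the solution and the solution does not spread. The first integrals would give $F_1(U(0))=F_2(U(0))$ with $0<U(0)\le\theta_2^*<1$. This is impossible, since $f_1<f_2$ on $(0,1)$. Therefore $u^{\lambda^*}$ is an escaping pulse. ∎
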